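# Authentication without key consumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information-theoretic authentication uses up secret key. Wegman and Carter's scheme needs a fresh one-time pad for every message, and known quantum schemes recycle their whole key only when the message is accepted. An adversary who keeps disturbing the channel can therefore exhaust the key, after which quantum key distribution cannot be restarted.

We show that this can be avoided without any assumption on the adversary. We give a quantum protocol with $O(r)$ rounds per $\ell$-bit message, which uses a single key of $O(\log(r\ell))$ bits and recycles all of it, whether messages are accepted or rejected. After $n$ messages its composable error is at most $6n/r^2$. We prove that this error is optimal up to a constant factor.

If the key is reused only for authentication, any error $\varepsilon$ is achieved with $O(\sqrt n)$ rounds per message and $O(\log(1/\varepsilon)\log(n\ell))$ bits of key in total. For keys of polylogarithmic length, this number of rounds is optimal up to polylogarithmic factors.

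## 1 Introduction

Suppose that Alice and Bob share a secret key and communicate over a channel controlled by Eve. In Wegman and Carter's scheme [WC81], Alice authenticates a message $x$ with the tag $h_k(x)\oplus s$, where $h_k$ is a secret hash function and $s$ is a fresh one-time pad. Portmann [Por14] proved that this scheme is composable and that $k$ can be recycled. The pad cannot be recycled, so $n$ messages cost $n$ pads.

Quantum key distribution (QKD) is meant to pay for these pads. But it pays only when it succeeds, whereas pads are spent in every attempt. By making enough attempts fail, Eve drains the key. The players then cannot communicate securely even after she has left. We ask whether this loss is necessary, and find that it is not.

### 1.1 Related work

Recycling keys by means of quantum communication goes back to Bennett, Brassard and Breidbart [BBB82]. Composable schemes were given in [HLM16, Por17]. Portmann [Por17] and Fehr and Salvail [FS17] recycle the whole key if the message is accepted, but lose part of it otherwise. In [Por17] this loss is shown to be unavoidable for the family of protocols considered. Recent authentication schemes for QKD reduce the cost of a run [DL+26], or recycle all keys after a successful run [Kon+24]. To our knowledge, every earlier unconditionally secure scheme needs a key that grows linearly with the number of attacks.

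The closest earlier result is that of Damgård, Fehr, Salvail and Schaffner [DFSS07]. They single out key exhaustion as a drawback of QKD, and remove it by assuming that Eve's quantum memory is bounded. Price, Rarity and Erven [PRE20] use a computational assumption instead. Qian and Zhandry [QZ26] ask for a better information-theoretic approach. They prove that reusable information-theoretic authentication is impossible over classical channels, even with entangled keys.

Secure evaluation of the equality function is impossible against an unbounded quantum adversary [Lo97, BCS12]. This does not conflict with our results, since we only need to hide strings that are long and random.

### 1.2 New results

We work in the Abstract Cryptography framework [MR11], with an unbounded adversary who controls all communication and its timing. A *session* is the exchange used to authenticate one message of $\ell$ bits.

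1. **Total recycling (Theorem 4).** A protocol with $2r+3$ transmissions per session and $O(\log(r\ell))$ bits of key authenticates $n$ messages and then returns the *entire* key for arbitrary use, with error $6n/r^2$. This holds no matter which sessions fail. An undisturbed session always succeeds.
2. **Exponentially small error (Theorem 5).** If the key is used only for authentication, $O(\sqrt n)$ transmissions per session and $O(\log(1/\varepsilon)\log(n\ell))$ bits of key give error $\varepsilon$.
3. **Optimality (Theorem 7).** Total recycling with $R$ transmissions per session has error $\Omega(\min\{1,n/R^2\})$, whatever the length of the key. The optimal error is therefore $\Theta(\min\{1,n/R^2\})$.
4. **Interaction is necessary (Theorem 8).** Even if the key is never released, a protocol with a $\lambda$-bit key is broken within $O(\lambda^4R^2)$ sessions.

By composition, a key of $O(\log(1/\varepsilon)\log(n\ell))$ bits authenticates the public discussion of $n$ attempts at QKD, each with a constant number of messages, however many of them Eve disrupts. The earlier schemes need $\Omega(n\log(1/\varepsilon))$ bits.

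The lower bounds concern protocols that keep only the classical key and a counter between sessions. Our protocols keep only the key. They need quantum memory and a noiseless or error-corrected channel, so they are not practical with present technology.

### 1.3 Key consumption

Wegman and Carter's scheme spends key because the pad must be secret and the tag is sent. We keep their tag and change both of these.

The pad now comes from an *unauthenticated* quantum exchange, whose transcript is hashed together with the message. If the players see the same transcript, the pad is secret, so the tag says nothing about $k$. If they see different transcripts, Eve may know the pads, but the two tags are unrelated. This case distinction resembles the split authentication of Barak et al. [BCLPR05].

It remains to compare two tags so that unrelated tags are not revealed. Bob asks a secret question with a small amplitude, in superposition with a random decoy. Correct answers let this amplitude grow until he accepts. Wrong answers keep it small. This is the Zeno version of interaction-free measurement [EV93, KWHZK95], and is related to the low-information protocol for AND of Jain, Radhakrishnan and Sen (see [BGKMT15]). Detecting a curious server through superposed queries is an idea from quantum private queries [GLM08].

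### 1.4 Structure of this paper

Sections 2 and 3 contain preliminaries and the security definition. Section 4 constructs the test that compares tags, and Section 5 uses it to obtain total recycling. Section 6 reduces the error, and Section 7 proves the lower bounds.

## 2 Technical preliminaries

### 2.1 Notation and distances

Logarithms are in base 2. We write $D(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$ for the trace distance and $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ for the fidelity. We use the following standard facts.

- Vectors $\psi,\psi'$ of norm at most 1 define states at trace distance at most $\|\psi-\psi'\|$.
- $F$ is multiplicative on tensor products, $D\ge1-F$, and $\sqrt{1-F}$ is a metric.
- If two pure states have marginals of fidelity $F$, a unitary on the remaining registers brings them within norm distance $\sqrt{2-2F}$ (Uhlmann's theorem).

### 2.2 Universal hashing

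We need functions $h_k:\{0,1\}^L\to\{0,1\}^m$ such that, for uniform $k$, each $h_k(z)$ is uniform and
$$\Pr_k[h_k(z)=T\mid h_k(z')=T']\le 2^{1-m}\qquad\text{for all } z\ne z' \text{ and all } T,T'. \tag{1}$$
A standard construction [Sti94] has keys of $O(m+\log L)$ bits. Take $k=(\alpha,\beta,\gamma)$, with $\gamma\in\{0,1\}^m$ and $\alpha,\beta$ in the field with $2^{m+\lceil\log L\rceil}$ elements. Let $h_k(z)$ be the XOR of $\gamma$ with the first $m$ bits of $\beta\sum_iz_i\alpha^i$. The sums for $z\neq z'$ collide with probability at most $2^{-m}$. If they do not collide, the two hash values are independent.

### 2.3 The Clifford code

To transmit pads we use the Clifford code [ABE10], whose key is announced after reception as in [Got03]. We need the following known property, proved in the Appendix for completeness.

**Lemma 1.** *Let $Q$ be a register of $m+w$ qubits, and let $\Pi$ project its last $w$ qubits on $|0\rangle$. For every linear map $\Lambda:Q\to Q\otimes E$ of norm at most 1, there is a vector $e\in E$ of norm at most 1 such that, for all $s\in\{0,1\}^m$ and a uniformly random Clifford unitary $U$,*
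$$\mathbb E_U\big\|\,\Pi U^\dagger\Lambda U|s,0\rangle-|s,0\rangle\otimes e\,\big\|^2\le2^{-w}.$$

## 3 Abstract cryptography

A *resource* is a system with interfaces for Alice, Bob and Eve. A protocol $\pi$ is a pair of *converters*, attached to the interfaces of Alice and Bob. The distance $d(\mathcal R,\mathcal S)$ is the largest advantage with which a quantum distinguisher, holding all interfaces, can tell two resources apart.

As in [MR11, Por14], $\pi$ *constructs $\mathcal S$ from $\mathcal R$ within $\varepsilon$* if two conditions hold.

1. We have $d(\pi\mathcal R\sharp,\mathcal S\flat)\le\varepsilon$, where the converters $\sharp$ and $\flat$ model an absent adversary.
2. There is a simulator $\sigma$ at Eve's interface with $d(\pi\mathcal R,\mathcal S\sigma)\le\varepsilon$.

The errors of such constructions add up under composition.

Our protocols start from a uniform secret key and an insecure two-way quantum channel. The channel hands every transmission to Eve and delivers whatever she chooses, whenever she chooses. The converter $\sharp$ forwards everything unchanged. Malformed transmissions are replaced by a default value. We identify Eve with the distinguisher.

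## 4 Comparing tags without revealing them

### 4.1 Protocol

Fix $r\ge2$ and a field $\mathbb F$ with $q=2^w>r$ elements. Identify $1,\dots,r$ with distinct elements of $\mathbb F$. A *tag* is a triple $T=(u,v,a)\in\mathbb F^3$. It defines *questions* $b_t=u+tv$ for $t=1,\dots,r$, and an *answer* $a$. For uniform $T$, the questions are uniform, pairwise independent, and independent of $a$.

The registers $X,M,Y$ below have bases indexed by $\mathbb F$. Let
$$|\Phi\rangle=q^{-1/2}\sum_y|y\rangle_X|y\rangle_M,\qquad\theta=\frac{\pi}{2r}.$$

**Alice's reply.** In round $t$, Alice receives $M$ and returns $MY$ after applying the isometry
$$V_t|y\rangle_M=\begin{cases}|y\rangle_M|a\rangle_Y&\text{if }y=b_t,\\ |y\rangle_M|0\rangle_Y&\text{otherwise.}\end{cases}$$

**Bob's test.** Bob starts *live*, with a qubit $C$ in the state $|0\rangle$. If he is live in round $t$, he does the following.

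1. He rotates $C$ by the angle $\theta$.
2. He applies $|0\rangle\mapsto|0\rangle|\Phi\rangle$, $|1\rangle\mapsto|1\rangle|b_t\rangle_X|b_t\rangle_M$, and sends $M$.
3. He receives $MY$. Let $W_t$ be the isometry that describes step 2 followed by a correct reply,
$$W_t|0\rangle=|0\rangle\otimes V_t|\Phi\rangle,\qquad W_t|1\rangle=|1\rangle|b_t,b_t,a\rangle.$$
He measures the projector $W_tW_t^\dagger$. If this check succeeds he applies $W_t^\dagger$. Otherwise he is no longer live.

When he is not live, he sends a uniform element of $\mathbb F$ and ignores the reply. After round $r$ he accepts if he is live and a measurement of $C$ gives 1.

Both parts have versions that use no tag. A *blank reply* appends $|0\rangle_Y$ to $M$. In the *blank test*, Bob sends $r$ independent uniform elements of $\mathbb F$, ignores the replies, and rejects.

### 4.2 Security

Alice is protected by the usual hybrid argument for quantum search [BBBV97].

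**Lemma 2.** *Suppose that Alice is about to reply in round $t$, and that measuring $M$ would give her question $b_t$ with probability at most $\eta$. Replacing this reply by a blank one changes the joint state of all systems, including her tag and any other classical variables, by at most $\sqrt{2\eta}$.*

*Proof.* Fix the classical variables and purify the state to $\psi$. The two replies give vectors at distance at most $\sqrt2\,\|\langle b_t|_M\psi\|$. Now average and use Jensen's inequality. ∎

Bob's protection is the central point of the construction.

**Lemma 3.** *(i) If Alice replies with the same tag as Bob, he accepts with certainty.*

*(ii) Let Bob's tag $T$ be uniform and independent of Eve's state. Suppose that Eve alone supplies the replies, and afterwards receives Bob's decision and $T$. Her advantage in distinguishing the test from the blank test is at most*
$$\delta=\frac{\pi^2}{2r^2}+r\sqrt{6/q}.$$

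Since Eve does not know $a$, Bob's qubit is reset in every round, and he sends a real question with probability about $\theta^2$ per round. This alone would give an error $O(1/r)$. The decoys improve it to $O(1/r^2)$: Eve learns about a question only to the extent that she would have disturbed a decoy, and Bob stops asking at the first disturbance.

*Proof.* For (i), every check succeeds and returns $C$ to its state before step 2. So $C$ is rotated by $r\theta=\pi/2$ in total. We prove (ii) in three steps.

*Step 1: removing the answer.* Replace $W_t$ in Bob's check by
$$W'=|0\rangle_C|\Phi\rangle_{XM}|0\rangle_Y\langle0|_C,$$
one round at a time, beginning with the first. On a purified state $\psi$, the check acts as the isometry $\psi\mapsto W_t^\dagger\psi\oplus(1-W_tW_t^\dagger)\psi$, and likewise with $W'$. We have $\|V_t|\Phi\rangle-|\Phi\rangle|0\rangle\|^2\le2/q$. Hence each of the vectors $(W_t-W')^\dagger\psi$ and $(W_tW_t^\dagger-W'W'^\dagger)\psi$ has squared norm at most
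$$2/q+\|\langle a|_Y\psi\|^2.$$
Once the earlier rounds have been modified, $\psi$ is independent of $a$, so the second term has mean at most $1/q$. The $r$ replacements therefore cost at most $r\sqrt{6/q}$.

*Step 2: the modified test.* Now a successful check always leaves $C$ in the state $|0\rangle$, so Bob always rejects. Measuring $C$ just after each rotation makes no difference to Eve, and gives 1 with probability $p=\sin^2\theta$.

The modified test can thus be described as follows. Bob draws $\tau\geq1$ with probabilities $p_t=\Pr[\tau=t]=p(1-p)^{t-1}$. If he is still live in round $\tau$, he sends $b_\tau$ in that round. Every other transmission is half of $|\Phi\rangle$. Before round $\tau$, he stays live as long as the replies pass the projector $|\Phi\rangle\langle\Phi|\otimes|0\rangle\langle0|$.

*Step 3: comparison with the blank test.* Run a purified Eve against $r$ halves of $|\Phi\rangle$, and let Bob keep all the registers $X_tM_tY_t$, denoted collectively by $B$. Let $|\Psi\rangle$ be the final state, and write $\Psi=|\Psi\rangle\langle\Psi|$. Eve's state in the blank test is $\rho_0=\operatorname{tr}_B\Psi$.

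Let $Q_t=|\Phi\rangle\langle\Phi|\otimes|0\rangle\langle0|$ act on $X_tM_tY_t$, and put
$$P_0=1,\qquad P_t=Q_1\cdots Q_t,\qquad\bar P_t=P_{t-1}-P_t,\qquad G_t=q\,|b_t\rangle\langle b_t|_{X_t}-1.$$
The projectors $\bar P_t$ are mutually orthogonal. Bob's checks can be deferred to the end. Sending $b_t$ instead of half of $|\Phi\rangle$ amounts to projecting $X_t$ on $|b_t\rangle$ and rescaling by $q$. Eve's state $\rho_T$ in the modified test therefore satisfies
$$\rho_T-\rho_0=\sum_{t=1}^rp_t\operatorname{tr}_B[P_{t-1}G_t\Psi].$$
The operator $G_t$ commutes with $P_{t-1}$, and $Q_tG_tQ_t=0$. Hence
$$P_{t-1}G_t=\bar P_tG_t\bar P_t+P_tG_t\bar P_t+\bar P_tG_tP_t. \tag{2}$$

For the first term of (2), we use $\mathbb E_T\,q|b_t\rangle\langle b_t|=1$ to get
$$\mathbb E_T\big\|\operatorname{tr}_B[G_t\bar P_t\Psi\bar P_t]\big\|_1\le2\,\|\bar P_t|\Psi\rangle\|^2.$$
These terms contribute at most $2p$ in total.

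The second terms add up to $\operatorname{tr}_B|\chi\rangle\langle\Psi|$, where $|\chi\rangle=\sum_tp_tP_tG_t\bar P_t|\Psi\rangle$. This operator has trace norm at most $\|\chi\|$. The $G_t$ have mean zero and are pairwise independent, so the cross terms in $\mathbb E_T\|\chi\|^2$ vanish. Moreover $G_t|\Phi\rangle=\sqrt q\,|b_t,b_t\rangle-|\Phi\rangle$, which gives
$$\mathbb E_T\,G_tQ_tG_t=\Big(\sum_y|y,y\rangle\langle y,y|-|\Phi\rangle\langle\Phi|\Big)\otimes|0\rangle\langle0|\le1.$$
Since $P_t\le Q_t$, we obtain
$$\mathbb E_T\|\chi\|^2\le p^2\sum_t\|\bar P_t|\Psi\rangle\|^2\le p^2.$$

The third terms add up to the adjoint of the second. Altogether $\mathbb E_T\|\rho_T-\rho_0\|_1\le4p$. The trace distance, given $T$, is thus at most $2p\le\pi^2/(2r^2)$. ∎

## 5 Arbitrary key recycling after rejection

### 5.1 Ideal resource

The authentic channel $\mathcal A_n$ accepts up to $n$ messages $x_1,x_2,\ldots\in\{0,1\}^\ell$ from Alice and shows them to Eve. Up to $n$ times, Eve may have Bob receive either an error $\bot$ or a message $x_i$ that has already been input. The indices of the delivered messages must be strictly increasing. The converter $\flat$ delivers every message.

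The resource $\mathcal A_n^+$ also has a final timeout, which Eve may trigger at any moment. It then stops and gives both players a uniform key, independent of everything else. This key has the same length as the initial key.

As in [Por14], the timeout ensures that a key is not released while it is still in use. No other synchronization is assumed. If the players number their messages, and Bob rejects unexpected numbers, then his $i$th output is $x_i$ or $\bot$, as in the channel of [Por14].

### 5.2 Protocol

Let $w=\lceil10\log r\rceil+4$, so that $\sqrt q\ge3r^5$. The shared key $k$ selects a hash function with $3w$ output bits that satisfies (1). Each player runs sessions one after another, and Alice queues her inputs. A session for the message $x$ goes as follows.

1. Alice draws a pad $s\in\{0,1\}^{3w}$ and a Clifford unitary $U$ on $4w$ qubits, both uniformly. She sends $U|s,0^w\rangle$.
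2. Bob stores the register that he receives, and sends a uniform nonce $\nu\in\{0,1\}^w$.
3. Alice receives $\nu'$, draws a uniform nonce $\mu\in\{0,1\}^w$, and sends $(x,U,\mu)$. Her *label* is $z=(x,U,\nu',\mu)$ and her tag is $h_k(z)\oplus s$.
4. Bob receives $(x',U',\mu')$. His label is $z'=(x',U',\nu,\mu')$. He *decodes* by applying $U'^\dagger$ to the stored register and measuring it. Decoding succeeds if the outcome has the form $(s',0^w)$, and his tag is then $h_k(z')\oplus s'$.
5. The players run the $r$ rounds of Section 4 with their tags. If decoding failed, Bob runs the blank test. He outputs $x'$ if he accepts, and $\bot$ otherwise.

At the timeout, both players abandon any unfinished session and output $k$.

Every session has $2r+3$ transmissions. Labels have $\ell+O(w^2)$ bits, so the key has $O(\log(r\ell))$ bits.

### 5.3 Security

**Theorem 4.** *For every $n$, this protocol constructs $\mathcal A_n^+$ within $6n/r^2$. A session whose transmissions are all forwarded unchanged delivers its message with certainty, whatever happened before.*

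We make the protocol independent of $k$, one of Bob's sessions at a time. The pad hides $k$ when the labels agree, and Lemmas 2 and 3 hide it when they do not.

*Proof.* In an undisturbed session the labels and pads agree, so Lemma 3(i) applies. This proves the second statement and the first condition of Section 3.

For the second condition we may assume that $n\le r^2/6$. We may also assume that Eve completes all $n$ sessions of Bob before the timeout, since she can finish them with arbitrary transmissions and ignore the results.

*Nonces.* We halt every system below if a fresh nonce equals a value that has already been drawn or received in the same role. There are at most $2n$ nonces, and each must avoid at most $2n$ values. So this changes the real and ideal systems by at most $4n^2/q$ each.

The labels of each player are now distinct. If a session of Alice and a session of Bob have the same label, their steps occurred in this order: Bob stored his register, Alice announced $U$, and Bob decoded. If in addition the decoding succeeds, we call the two sessions *partners* from that moment on.

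*The simulator.* The simulator runs steps 1–4 for both players, without computing any tags. When two sessions become partners, it gives them a common fresh uniform tag, and uses it for the rest of both sessions. A session of Alice gives blank replies as long as it has no partner. A session of Bob without a partner runs the blank test.

When the simulated Bob accepts, the simulator delivers his partner's message, and otherwise it delivers $\bot$. By the order of steps above, later sessions of Bob have later partners. So $\mathcal A_n^+$ permits these deliveries.

*Hybrids.* For $j\le n$, let *epoch* $j$ last from the end of Bob's session $j-1$ (or from the start, if $j=1$) to the end of his session $j$. Epoch $n+1$ lasts until the timeout. The system $\mathcal H_j$ follows the simulator's rules during the first $j$ epochs and the real protocol afterwards, except that sessions keep any fresh tags they have been given. It outputs $k$ at the timeout.

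Thus $\mathcal H_0$ is the real system. In $\mathcal H_{n+1}$ the key is never used before it is output, so this is the ideal system with the simulator. We pass from $\mathcal H_{j-1}$ to $\mathcal H_j$ in three steps. For $j=n+1$ only the first is needed.

*(a) Replies without a partner.* Consider the replies given in epoch $j$ by sessions of Alice that have no partner at the time. We make them blank one by one, in chronological order.

Before such a reply, once the earlier ones are blank, the system has either not used $k$ at all, or has used only the value $h_k(z')$. Here $z'$ is Bob's label in this epoch, which was fixed before $k$ was used. In the second case Bob's decoding succeeded. So the replying session has a label $z\ne z'$, as it would otherwise be his partner.

By (1), given everything that has happened so far, Alice's tag takes any fixed value with probability at most $2/q^3$. Her question therefore takes any fixed value with probability at most $2/q$. By Lemma 2, each replacement costs at most $2/\sqrt q$. There are at most $nr$ replies, so this step costs at most $2nr/\sqrt q$.

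*(b) Bob has a partner.* If Bob's session $j$ gets a partner, we replace both tags by a common fresh tag. After (a), nothing before his decoding depends on $k$. Moreover, a session of Alice without a partner has used its pad only in its first transmission.

Fix a session $i$ of Alice, with pad $s$ and unitary $U$, and purify all other randomness and measurements. Consider the evolution until she is about to announce $U$, restricted to the event that Bob's session $j$ has stored a register $Q$ by then. This is a linear map $\Lambda$ of norm at most 1, from her first transmission to $Q\otimes E$, where $E$ denotes all other registers. It does not depend on $s$ or $U$.

The evolution from there until Bob decodes, restricted to the event that the two labels agree, is a contraction $L_U$ on $E$. It does not depend on $s$. The branch in which the two sessions become partners is therefore described by the vector
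$$L_U\,\Pi U^\dagger\Lambda U|s,0\rangle .$$
By Lemma 1, its mean distance from $|s,0\rangle\otimes L_Ue$ is at most $1/\sqrt q$.

For the latter vector, $s'=s$, and $s$ is uniform and independent of $k$, $U$ and $E$. The two real tags then have exactly the distribution of a common fresh tag. By the triangle inequality, the replacement costs at most $2/\sqrt q$ on this branch. Summing over $i$ gives $2n/\sqrt q$.

*(c) Bob has no partner.* Suppose that Bob's decoding succeeds but he has no partner. We replace his test by the blank test. Up to the end of this epoch, $k$ is used only in his tag $T=h_k(z')\oplus s'$. This tag is uniform and independent of the rest of the system at the start of the test.

We can therefore regard the rest of the system as the adversary of Lemma 3(ii). On receiving $T$ after the test, she samples $k$ conditioned on $h_k(z')=T\oplus s'$ and runs the remaining epochs. This step costs at most $\delta$, and the resulting system is $\mathcal H_j$.

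The total error is at most
$$\frac{8n^2}q+\frac{2(n+1)nr}{\sqrt q}+\frac{2n^2}{\sqrt q}+n\delta\;\le\;\frac{\pi^2n}{2r^2}+\frac{17n^2r}{\sqrt q}\;\le\;\frac{6n}{r^2},$$
where we used $n\le r^2/6$ and $\sqrt q\ge3r^5$. ∎

## 6 Exponentially small error

Section 7 shows that total recycling cannot have negligible error with polynomially many rounds. If the key is only needed for authentication, this obstacle disappears, and so does the timeout.

We use the quantum strategies of Gutoski and Watrous [GW07]. An interactive system with finitely many turns is represented by a positive operator. If it ends with a measurement, each outcome is represented by a positive operator $O$. Running systems in parallel corresponds to the tensor product. They prove that the largest probability with which an outcome can be forced is
$$\min\{p:\ O\le pS\text{ for some strategy }S\text{ with the same inputs and outputs}\}. \tag{3}$$

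**Theorem 5.** *For all $n\ge2$ and $0<\varepsilon\le1/2$, there is a protocol that constructs $\mathcal A_n$ within $\varepsilon$, with $O(\sqrt n)$ transmissions per session and $O(\log(1/\varepsilon)\log(n\ell))$ bits of key. An undisturbed session always delivers its message.*

*Proof.* Take $r=\lceil\sqrt{12n}\rceil$ and $m=\lceil\log(1/\varepsilon)\rceil$. Run $m$ copies of the protocol of Section 5 with independent keys, bundling their transmissions. The copies stay in step, since all sessions have the same length. Bob outputs $x$ if all copies do, and $\bot$ otherwise. The keys are never released.

Say that a *forgery* occurs if, at some time, the messages output by Bob are not a subsequence of the messages input by Alice. This never happens in $\mathcal A_n^+$. By Theorem 4, it happens in a single copy with probability at most $1/2$ under any attack.

Regard one copy as a strategy in which each input includes a classical address, saying which port it is for. Let its final measurement report whether a forgery occurred. By (3), the operator of this outcome satisfies $O\le S/2$ for some strategy $S$. Hence $O^{\otimes m}\le2^{-m}S^{\otimes m}$. By (3) again, forgeries occur in all copies with probability at most $2^{-m}$.

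The messages output by the combined protocol are a subsequence of those output by each copy. A forgery in the combined protocol is therefore a forgery in every copy.

The simulator runs the combined protocol with keys of its own. It delivers each accepted message using the smallest permitted index, and delivers $\bot$ after each rejection. This simulation is perfect unless a forgery occurs. ∎

## 7 Unavoidable key leakage

In this section the key is uniform on $\{0,1\}^\lambda$, with $\lambda\ge1$. A session consists of at most $R$ alternating quantum transmissions, padded to exactly $R$. A player's behavior in it may depend on the key, the number of the session, fresh randomness and, for Alice, the message.

### 7.1 Probing a session

Fix a message $x_i$ for each session $i$. Let $\mathrm{acc}_i(k_A,k_B)$ be the probability that Bob outputs $x_i$ in an undisturbed session $i$, when Alice uses the key $k_A$ and he uses $k_B$.

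Eve *probes Alice with the key $j$* by playing a purified version of Bob with that key. She stops after transmission $t$, for a uniform $t\in\{1,\dots,R\}$. She keeps $t$ and, if that transmission came from Alice, all her registers. She finishes the session arbitrarily and discards everything else.

Let $\omega_i^A(k|j)$ be her state when Alice's key is $k$, and set
$$f_i^A(k,k'|j)=1-F\big(\omega_i^A(k|j),\omega_i^A(k'|j)\big).$$
Define $\omega^B_i$ and $f_i^B$ in the same way for probes of Bob, in which Eve plays Alice with the message $x_i$.

The next lemma says that if probes reveal little, then a wrong key works nearly as well as the right one. Its proof is the quantum cut-and-paste argument of Jain, Radhakrishnan and Sen [JRS03]; see also [NT16].

**Lemma 6.** *For all keys $k,k_1,k_2$,*
$$\big(\mathrm{acc}_i(k,k)-\mathrm{acc}_i(k_1,k)\big)^2\le8R^2\big(f_i^A(k,k_1|k_2)+f_i^B(k,k_2|k_1)\big).$$

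*Proof.* Purify the session. Let $\psi_t^{\alpha\beta}$ be the state after transmission $t$. Alice uses $k_1$ if $\alpha=0$ and $k$ if $\alpha=1$. Bob uses $k_2$ if $\beta=0$ and $k$ if $\beta=1$.

If Alice sends transmission $t$, choose a unitary $S_t$ on the registers she keeps that minimizes $\gamma_t=\|\psi_t^{10}-S_t\psi_t^{00}\|$, and put $e_t=\|\psi_t^{11}-S_t\psi_t^{01}\|$. If Bob sends it, exchange the roles of the two players and of the two superscripts. Put $S_0=1$ and $e_0=\gamma_0=0$. By Uhlmann's theorem,
$$\sum_t\gamma_t^2=2R\big(f_i^A(k,k_1|k_2)+f_i^B(k,k_2|k_1)\big).$$

Suppose that Alice sends transmission $t$. Then $S_{t-1}$ acts on registers kept by Bob, so it commutes with her operation and with $S_t$. Hence
$$\psi_t^{11}\approx S_{t-1}\psi_t^{10}\approx S_{t-1}S_t\psi_t^{00}=S_tS_{t-1}\psi_t^{00}\approx S_t\psi_t^{01},$$
with errors $e_{t-1}$, $\gamma_t$ and $\gamma_{t-1}$. The case of Bob is symmetric. By induction and the Cauchy–Schwarz inequality,
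$$e_t\le2\sum_{t'}\gamma_{t'}\le2\Big(R\sum_{t'}\gamma_{t'}^2\Big)^{1/2}.$$
At Alice's last transmission, $S_t$ does not act on Bob's side. So $e_t$ bounds the difference between the two acceptance probabilities. ∎

Call $k$ *good* if $\mathrm{acc}_i(k,k)\ge3/4$ for all $i\le n$. For a protocol with error $\varepsilon$, the first condition of Section 3 and Markov's inequality show that $k$ is good with probability at least $1-4\varepsilon$.

### 7.2 The error of total recycling

**Theorem 7.** *If a protocol outputs its initial key at the timeout and constructs $\mathcal A_n^+$ within $\varepsilon$, then*
$$\varepsilon\ge\tfrac1{16}\big(1-e^{-n/(64R^2)}\big).$$

*Proof.* Assume that $\varepsilon\le1/16$, and let $k,k_1,k_2$ be independent uniform keys.

Eve can play Alice with the key $k_1$ in all of Bob's sessions, while the real Alice has no input. The ideal resource then outputs only $\bot$. So with probability at least $1-4\varepsilon$, we have $\mathrm{acc}_i(k_1,k)\le1/4$ for all $i$. By Lemma 6, with probability at least $1-8\varepsilon\ge1/2$,
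$$\sum_{i=1}^n\big(f_i^A(k,k_1|k_2)+f_i^B(k,k_2|k_1)\big)\ge\frac n{32R^2}. \tag{4}$$

If Eve instead probes Alice with $k_2$ in every session, she obtains the state $\Omega^A(k|k_2)=\bigotimes_i\omega_i^A(k|k_2)$. In the ideal system her state is independent of the released key. So on average over $k$, the state $\Omega^A(k|k_2)$ is within $\varepsilon$ of a state that does not depend on $k$. The same holds for probes of Bob. The triangle inequality gives
$$\mathbb E\Big[D\big(\Omega^A(k|k_2),\Omega^A(k_1|k_2)\big)+D\big(\Omega^B(k|k_1),\Omega^B(k_2|k_1)\big)\Big]\le4\varepsilon .$$

Whenever (4) holds, one of these two pairs of states has fidelity at most $e^{-n/(64R^2)}$. Hence $4\varepsilon\ge\frac12\big(1-e^{-n/(64R^2)}\big)$. ∎

### 7.3 The lifetime of a key

Theorem 7 uses the fact that the key is released. Without this, Eve must turn the leakage into a forgery.

**Theorem 8.** *Let $2^\ell>n$. If a protocol with a $\lambda$-bit key constructs $\mathcal A_n$ within $1/6$, then $n<2^{17}\lambda^4R^2$.*

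Eve keeps a list of candidate keys. If many candidates behave alike under probes, she uses them to forge. If not, a measurement rules out a constant fraction of the list.

*Proof.* Suppose that $n\ge2^{17}\lambda^4R^2$. Put $g=3\sqrt\lambda$, $\rho=\lambda g$ and $N=2048R^2\rho^2$. Let $x_i=i$. Eve runs $6\lambda$ phases of $N$ sessions each, which is possible since $6\lambda N\le n$. Her list $\mathcal L$ initially consists of all good keys.

At the start of a phase she defines a pseudometric on $\mathcal L$ by
$$\Delta(k,k')^2=\sum_{i\text{ in the phase}}\mathbb E_{j\in\mathcal L}\big[f_i^A(k,k'|j)+f_i^B(k,k'|j)\big].$$
She can compute this without knowing the true key.

*Case 1: some ball $\mathcal B$ of radius $\rho$ has at least $|\mathcal L|/4$ elements.* In each session Eve plays Alice against Bob, with the message $x_i$ and a fresh uniform $k_1\in\mathcal B$. The real Alice is run separately on the message 0, so any acceptance of $x_i$ is a forgery. Eve then removes $\mathcal B$ from the list.

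Suppose that the true key $k$ lies in $\mathcal B$. Restricting the average over $j$ to $\mathcal B$ increases it by a factor of at most 4. So for independent uniform $k_1,k_2\in\mathcal B$,
$$\mathbb E\sum_i\big(f_i^A(k,k_1|k_2)+f_i^B(k,k_2|k_1)\big)\le4(2\rho)^2.$$
By Lemma 6, the mean of $\mathrm{acc}_i(k,k)-\mathrm{acc}_i(k_1,k)$ over $i$ and $k_1$ is at most $\sqrt{128R^2\rho^2/N}=1/4$. Since $k$ is good, Eve's attempts succeed with mean probability at least $1/2$. Given $k$ and $\mathcal L$ they are independent, so they all fail with probability at most $e^{-N/2}$.

*Case 2: every ball of radius $\rho$ has fewer than $|\mathcal L|/4$ elements.* We first find two large, well separated subsets by ball growing [Awe85].

Pick a point, and consider the balls around it among the points that remain. Since $|\mathcal L|\le2^\lambda$, there is an integer $0\le c\le\lambda$ such that the ball of radius $(c+1)g$ is at most twice as large as the ball of radius $cg$. Declare the smaller ball a cluster, set the whole larger ball aside, and repeat.

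The clusters are more than $g$ apart, each has fewer than $|\mathcal L|/4$ elements, and together they contain at least half of $\mathcal L$. They can therefore be grouped into two sets $\mathcal L_0,\mathcal L_1$, each of size at least $|\mathcal L|/8$.

In each session Eve probes both players with fresh independent uniform keys from $\mathcal L$, which she records. Her state $\Omega(k)$ from this phase satisfies $F(\Omega(k),\Omega(k'))\le e^{-\Delta(k,k')^2}$. Let $A_b=\sum_{k\in\mathcal L_b}\Omega(k)$. The Helstrom projector $P$ for $A_0$ and $A_1$ satisfies
$$\operatorname{tr}[(1-P)A_0]+\operatorname{tr}[PA_1]\le F(A_0,A_1)\le\sum_{k\in\mathcal L_0,\,k'\in\mathcal L_1}F(\Omega(k),\Omega(k'))\le4^\lambda e^{-9\lambda}.$$
The first inequality is the Fuchs–van de Graaf bound for positive operators. The second follows from Rotfel'd's inequality $\operatorname{tr}\sqrt{A+A'}\le\operatorname{tr}\sqrt A+\operatorname{tr}\sqrt{A'}$, applied to each argument of $F$.

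Eve measures $P$. She removes $\mathcal L_1$ from the list if the outcome is $P$, and $\mathcal L_0$ otherwise. The true key is removed with probability at most $4^\lambda e^{-9\lambda}$.

*Conclusion.* Each phase removes at least an eighth of the list, and $2^\lambda(7/8)^{6\lambda}<1$. So the list ends up empty. The probability that a good true key is removed without a forgery is at most $6\lambda\,4^\lambda e^{-9\lambda}<0.01$. Eve therefore forges with probability at least $1-4/6-0.01>1/6$. This is a contradiction. ∎

## Appendix: Proof of Lemma 1

Write $\Lambda=\sum_PP\otimes e_P$, where $P$ ranges over the Pauli strings on $Q$. Then
$$\sum_P\|e_P\|^2=2^{-(m+w)}\operatorname{tr}\Lambda^\dagger\Lambda\le1.$$
Take $e=e_I$. The vector to be bounded is
$$\sum_{P\ne I}\Pi U^\dagger PU|s,0\rangle\otimes e_P .$$

Multiplying $U$ on the left by a uniform Pauli string does not change its distribution. It multiplies the terms of this sum by pairwise uncorrelated signs, so the cross terms vanish on average.

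For $P\ne I$, the string $U^\dagger PU$ is, up to a sign, uniform among the nontrivial Pauli strings. Its term survives $\Pi$ only if it acts as $I$ or $Z$ on each of the last $w$ qubits. This happens with probability $(4^m2^w-1)/(4^{m+w}-1)\le2^{-w}$. ∎

## References

[ABE10] D. Aharonov, M. Ben-Or and E. Eban. Interactive proofs for quantum computations. ICS 2010.

[Awe85] B. Awerbuch. Complexity of network synchronization. *J. ACM* 32, 1985.

[BBB82] C. H. Bennett, G. Brassard and S. Breidbart. Quantum cryptography II: How to re-use a one-time pad safely even if P=NP. Manuscript, 1982; *Natural Computing* 13, 2014.

[BBBV97] C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani. Strengths and weaknesses of quantum computing. *SIAM J. Comput.* 26, 1997.

[BCLPR05] B. Barak, R. Canetti, Y. Lindell, R. Pass and T. Rabin. Secure computation without authentication. CRYPTO 2005.

[BCS12] H. Buhrman, M. Christandl and C. Schaffner. Complete insecurity of quantum protocols for classical two-party computation. *Phys. Rev. Lett.* 109, 2012.

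[BGKMT15] M. Braverman, A. Garg, Y. K. Ko, J. Mao and D. Touchette. Near-optimal bounds on bounded-round quantum communication complexity of disjointness. arXiv:1505.03110.

[DFSS07] I. Damgård, S. Fehr, L. Salvail and C. Schaffner. Secure identification and QKD in the bounded-quantum-storage model. CRYPTO 2007. arXiv:0708.2557.

[DL+26] C. De Lazzari et al. Send the key in cleartext: Halving key consumption while preserving unconditional security in QKD authentication. arXiv:2603.25496.

[EV93] A. Elitzur and L. Vaidman. Quantum mechanical interaction-free measurements. *Found. Phys.* 23, 1993.

[FS17] S. Fehr and L. Salvail. Quantum authentication and encryption with key recycling. EUROCRYPT 2017. arXiv:1610.05614.

[GLM08] V. Giovannetti, S. Lloyd and L. Maccone. Quantum private queries. *Phys. Rev. Lett.* 100, 2008.

[Got03] D. Gottesman. Uncloneable encryption. *Quantum Inf. Comput.* 3, 2003.

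[GW07] G. Gutoski and J. Watrous. Toward a general theory of quantum games. STOC 2007. arXiv:quant-ph/0611234.

[HLM16] P. Hayden, D. Leung and D. Mayers. The universal composable security of quantum message authentication with key recycling. arXiv:1610.09434.

[JRS03] R. Jain, J. Radhakrishnan and P. Sen. A lower bound for the bounded round quantum communication complexity of set disjointness. FOCS 2003.

[Kon+24] W. Y. Kon et al. Quantum authenticated key expansion with key recycling. arXiv:2409.16540.

[KWHZK95] P. Kwiat, H. Weinfurter, T. Herzog, A. Zeilinger and M. Kasevich. Interaction-free measurement. *Phys. Rev. Lett.* 74, 1995.

[Lo97] H.-K. Lo. Insecurity of quantum secure computations. *Phys. Rev. A* 56, 1997.

[MR11] U. Maurer and R. Renner. Abstract cryptography. ICS 2011.

[NT16] A. Nayak and D. Touchette. Augmented index and quantum streaming algorithms for DYCK(2). arXiv:1610.04937.

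[Por14] C. Portmann. Key recycling in authentication. *IEEE Trans. Inf. Theory* 60, 2014.

[Por17] C. Portmann. Quantum authentication with key recycling. EUROCRYPT 2017. arXiv:1610.03422.

[PRE20] A. B. Price, J. G. Rarity and C. Erven. A quantum key distribution protocol for rapid denial of service detection. *EPJ Quantum Technol.* 7, 2020.

[QZ26] L. Qian and M. Zhandry. Impersonating quantum secrets over classical channels. arXiv:2601.01058.

[Sti94] D. R. Stinson. Universal hashing and authentication codes. *Des. Codes Cryptogr.* 4, 1994.

[WC81] M. N. Wegman and L. Carter. New hash functions and their use in authentication and set equality. *J. Comput. Syst. Sci.* 22, 1981.
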